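# The suspended free loop space of a symmetric space of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact, simply connected symmetric space of any rank, with free loop space $\Lambda M$. We prove that the suspension spectrum of $\Lambda M_+$ is a wedge of finite spectra at every prime $p\ge 7$, and more generally at every odd prime which is good for the isometry group. The condition on odd primes is sharp for every simple group. For the real, complex and quaternionic Grassmannians we obtain a splitting without localization, with summands built from Thom spaces of negative bundles.

## 1. Introduction

The loop spaces of a compact symmetric space $M$ are unusually accessible to Morse theory. Bott and Samelson [BS] used the isometry group to complete the negative cells of the energy functional to cycles, and Ziller [Z] carried this over to the free loop space. His work shows that the mod 2 homology of $\Lambda M$ is a direct sum, with one summand for each critical manifold.

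Bökstedt and Ottosen [BO] proved that for $\mathbb C\mathrm P^n$, $\mathbb H\mathrm P^n$ and $\mathbb O\mathrm P^2$ this sum comes from a wedge decomposition of the suspension spectrum. Real projective spaces had been treated in [BCS]. The paper [BO] leaves open whether there is a stable splitting for compact symmetric spaces in general, and reports that its method does not settle the complex Grassmannians.

In higher rank one cannot have a summand for each critical manifold (see Section 7), so we allow arbitrary finite summands. We say that a space *splits at $p$* if its $p$-local suspension spectrum is a wedge of finite spectra. For a group we have $\Lambda G=G\times\Omega G$, and here there is evidence on both sides. The space $\Omega SU(n)$ splits by a theorem of Mitchell and Richter [CM]. Hopkins [Ho], Hubbuck [Hu] and Iriye [I1, I2] showed that $\Omega G$ has no integral splitting for $G=Sp(n)$, $n\geq2$, or for simply connected groups with torsion.

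Our main result answers the question at all good odd primes. Recall that the only odd bad primes are $3$ for the five exceptional groups, and $5$ for $E_8$.

**Theorem 6.5.** *Let $M$ be a compact, simply connected symmetric space, and let $p$ be an odd prime which is good for every simple factor of its isometry group. Then $\Lambda M$ splits at $p$. If an odd prime $p$ is bad for a simple, simply connected compact group $G$, then $\Lambda G$ does not split at $p$. The free loop spaces of all compact, simply connected symmetric spaces split at $p$ if and only if $p\ge7$.*

For Grassmannians no localization is needed.

**Theorem 3.4.** *Let $M$ be a real, oriented real, complex or quaternionic Grassmannian. Then*
$$\Sigma^\infty(\Lambda M)_+\simeq\Sigma^\infty M_+\vee\bigvee_{d\ge1}\Theta_d ,$$
*where $\Theta_d$ is a finite spectrum, filtered by the Thom spectra of the negative bundles over the closed geodesics of total rotation angle $d\pi$.*

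There are two methods. For Grassmannians we use the argument by which Arone [A], following Goodwillie, split the loop spaces of complex Stiefel manifolds with orthogonal calculus. What we add is a family of path spaces which all have the same critical points, and a filtration of them by a Finsler length.

The exceptional spaces lie in no such family. For them we contract the ring spectrum $\Sigma^\infty\Omega G_+$ to its augmentation along a polynomial parameter $t$. On a maximal torus the contraction is given by a formula in the roots and coroots, and the work lies in extending it to $G$. This method also splits $\Lambda(G/K)$ for every connected subgroup $K$ of maximal rank, at primes not dividing the order of the Weyl group (Theorem 5.6). It does not name the summands. We also do not classify the spaces which split at $2$.

Section 2 fixes conventions and states the results we quote. Section 3 treats Grassmannians. In Section 4 we define contractions and show that they produce splittings, and in Section 5 we construct them. Section 6 goes through Cartan's list and then treats the bad primes. Section 7 compares the results with earlier ones.

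## 2. Technical recollections

### 2.1. Wedges of finite spectra

A finite $p$-local spectrum is a finite wedge of indecomposable ones. A self-map of an indecomposable one is either an equivalence or nilpotent on mod $p$ homology [Wi], so its endomorphism ring is local.

**Lemma 2.1.** *Let $X$ be a bounded below $p$-local spectrum of finite type. Then $X$ is a wedge of finite spectra if and only if, for each $k$, some self-map of $X$ factors through a finite spectrum and induces the identity on $H_k(X;\mathbb F_p)$. In particular, the property passes to retracts.*

*Proof.* Necessity is clear, and the condition passes to retracts. Assume the condition, and apply it to the least $k$ with $H_k(X;\mathbb F_p)\ne0$. We get $X\to F\to X$, where $F$ is a finite wedge of indecomposables $F_a$. We may discard those with $H_k(F_a;\mathbb F_p)=0$.

The composite $F\to X\to F$ is a nonzero idempotent on $H_k$, so it is not in the Jacobson radical of $[F,F]$. Hence some matrix entry $F_a\to X\to F_b$ is an equivalence, and $X\simeq F_a\vee X'$ with $H_k(X';\mathbb F_p)$ of smaller dimension. Repeat this with $X'$. The connectivity of the remainder tends to infinity, so $X$ is the wedge of the pieces split off. ∎

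### 2.2. Group actions and transfers

Equivariance is always meant in the Borel sense. A $G$-object is a homotopy coherent diagram on $BG$, and a $G$-map is a point of the homotopy fixed point space $\operatorname{Map}(X,Y)^{hG}$. Lie groups are compact and act on themselves by conjugation. For a closed subgroup $K\subset G$ we have
$$\Sigma^\infty\Lambda(G/K)_+\simeq G_+\wedge_K\Sigma^\infty\Omega(G/K)_+. \tag{2.1}$$
The functor $G_+\wedge_K-$ is a homotopy colimit over the finite complex $G/K$, so it preserves finiteness of spectra.

Call a loop space *divisible* if its $k$-th power map is an equivalence for all $k$ prime to $p$. Connected $p$-local loop spaces are divisible. The property passes to pointed mapping spaces, homotopy fixed points and homotopy pullbacks of loop maps. Recall also that the group of pointed homotopy classes of maps from a connected finite complex to a loop space is nilpotent.

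**Lemma 2.2.** *Let $\Gamma$ be a finite group of order prime to $p$. Suppose it acts on a divisible loop space $\mathcal G$ with $\pi_0\mathcal G$ nilpotent, and compatibly on a nonempty $\mathcal G$-torsor $\mathcal T$. Then $\mathcal T^{h\Gamma}$ is nonempty.*

*Proof.* The quotients of the upper central series of $\pi_0\mathcal G$ are $\mathbb Z_{(p)}$-modules. So $H^1(\Gamma;\pi_0\mathcal G)$ is trivial, and $\mathcal T$ has an invariant component. This component is a simple space with $p$-local homotopy groups, so the obstruction groups $H^{n+1}(\Gamma;\pi_n)$ vanish. ∎

A closed $G$-manifold $F$ has a Becker–Gottlieb transfer
$$\tau_F:S^0\to F^{-TF}\to\Sigma^\infty F_+ .$$
It vanishes if $F$ has an invariant nowhere zero vector field. It is also the alternating sum, over the cells $G/H\times D^n$ of $F$, of the composites of $\tau_{G/H}$ with $G/H\to F$ [LMS, IV §2]. For a $G$-spectrum $X$, composition with $\tau_{G/H}$ defines $\operatorname{tr}_H^G:\pi_0X^{hH}\to\pi_0X^{hG}$.

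### 2.3. Orthogonal calculus

Consider continuous functors $F$ from finite dimensional real inner product spaces $U$ to spectra.

**Theorem 2.3** (Weiss [We, §§5–6])**.** *For each $n$ there is an exact functor $T_n$ and a natural map $F\to T_nF$. For $F(U)=\Sigma^\infty S^{\mathbb R^j\otimes U}$ this map is an equivalence if $j\le n$, while $T_nF\simeq *$ if $j>n$.*

By induction over cells, the same holds for $F(U)=\Sigma^\infty Th(\xi\oplus(\zeta\otimes U))$, where $\xi$ and $\zeta$ are vector bundles over a finite complex and $\zeta$ has rank $j$.

### 2.4. Symmetric spaces

A compact, simply connected symmetric space is a product of irreducible ones. Each of these is a simple, simply connected group $G$, or a quotient $G/K$ by the fixed group of an involution.

For classical $G$ the quotients are the oriented real, complex and quaternionic Grassmannians, together with
$$Sp(n)/U(n),\quad SO(2n+2)/U(n+1)\cong SO(2n+1)/U(n),\quad SU(n)/SO(n),\quad SU(2n)/Sp(n).$$
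For exceptional $G$ the subgroup $K$ has maximal rank, except in $E_6/F_4$ and $E_6/PSp(4)$.

**Theorem 2.4** (Harris [Ha])**.** *Let $(G,K_0)$ be one of the symmetric pairs*
$$(SU(2n+1),SO(2n+1)),\quad (SU(2n),Sp(n)),\quad (Spin(2n),Spin(2n-1)),\quad (E_6,F_4),$$
*with involution $\sigma_0$. At an odd prime which is good for $G$, the map*
$$K_0\times G/K_0\to G,\qquad (k,gK_0)\mapsto kg\sigma_0(g)^{-1}$$
*is an equivalence. Its two factors give the $+1$ and $-1$ eigenspaces of $\sigma_0$ on $\pi_*G_{(p)}$.*

The same holds with $U$ in place of $SU$.

## 3. Morse theory and geodesics on Grassmannians

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $\delta$. Put $E=\mathbb F^k$ and $E'=\mathbb F^l$ with $k\le l$. Write $Gr=Gr_k(E\oplus E')=G/K$, where $G$ is the group of $\mathbb F$-linear isometries and $K$ is the stabilizer of $E$.

A geodesic with initial vector $X\in\operatorname{Hom}(E,E')$ rotates $k$ orthogonal lines, with angular speeds the singular values of $X$. It is a loop exactly when these are $\pi\lambda_1\ge\dots\ge\pi\lambda_k\ge0$ with integers $\lambda_i$. Its total rotation angle is then $\pi|\lambda|$, where $|\lambda|=\sum\lambda_i$.

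The loops with a given $\lambda$ form a nondegenerate critical manifold $N_\lambda\subset\Omega Gr$ [BS]. Let $\xi_\lambda$ be its negative bundle. By Ziller's index formula, $G\times_K\xi_\lambda$ is the corresponding negative bundle in $\Lambda Gr$.

### 3.1. A family of path spaces

For a real inner product space $U$, put $U_{\mathbb F}=U\otimes\mathbb F$. Let $\Pi(U)$ be the space of $H^1$-paths in $Gr_k(E\oplus E'\oplus U_{\mathbb F})$ which start at $E$ and end on $Gr_k(E\oplus U_{\mathbb F})$. This is a continuous functor with an action of $K$, and $\Pi(0)=\Omega Gr$.

**Lemma 3.1.** *The critical manifolds of the energy on $\Pi(U)$ are the $N_\lambda$. They are nondegenerate, with negative bundles $\xi_\lambda\oplus(\zeta_\lambda\otimes U)$, where $\zeta_\lambda$ has rank $\delta|\lambda|$.*

*Proof.* A critical point is a geodesic $\gamma$ meeting $Gr_k(E\oplus U_{\mathbb F})$ orthogonally at its end point $x$. The normal space there is $\operatorname{Hom}(x,E')$, so $\gamma$ stays in $Gr_k(x\oplus E')$. Hence
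$$E\subset(x\oplus E')\cap(E\oplus U_{\mathbb F})=x,$$
and $\gamma$ is a geodesic loop in $Gr$. Conversely, all such loops are critical.

The Hessian is the orthogonal sum of the Hessian on $\Pi(0)$ and the index form on fields $Y(t)\in\operatorname{Hom}(\gamma(t),\mathbb F)\otimes U$ with $Y(0)=0$. The end manifold is totally geodesic, so there is no boundary term. On these fields the curvature operator is $Y\mapsto YX^*X$. The second summand is therefore the tensor product with $U$ of $\delta$ copies of each of the forms
$$\int_0^1\big(y'^2-\pi^2\lambda_i^2y^2\big)\,dt,\qquad y(0)=0 .$$
This form is diagonalized by the functions $\sin((j-\tfrac12)\pi t)$, $j\ge1$. It has index $\lambda_i$ and nullity zero. ∎

### 3.2. A second length functional

The energy does not order the $N_\lambda$ by $|\lambda|$, so we use another length. Let $\|X\|_1$ be the sum of the singular values of a tangent vector, and put $\ell(\gamma)=\int\|\gamma'\|_1\,dt$.

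By Neretin [N], the associated distance $\rho(x,y)$ is the sum of the principal angles between $x$ and $y$, and it is realized by the shortest Riemannian geodesics. The complex and quaternionic cases follow from the real one by forgetting structure. We have $\ell=\pi|\lambda|$ on $N_\lambda$. Define open subfunctors
$$\Pi_d(U)=\{\gamma\in\Pi(U)\mid \ell(\gamma)<(d+\tfrac12)\pi\}.$$

**Lemma 3.2.** *The functor $\Sigma^\infty\Pi_d(U)_+$ has a finite filtration whose quotients are wedges of the functors $\Sigma^\infty Th(\xi_\lambda\oplus(\zeta_\lambda\otimes U))$. Each $\lambda$ with $|\lambda|\le d$ occurs once. The same holds for the cofiber of $\Sigma^\infty\Pi_{d-1}(U)_+\to\Sigma^\infty\Pi_d(U)_+$, with $|\lambda|=d$.*

*Proof.* Fix a large regular value $a$ of the energy, and an equidistant subdivision of $[0,1]$ which is fine relative to $a$. It can be chosen independently of $U$. Let $B(U)$ be the compact manifold of broken geodesics $(x_0,\dots,x_m)$ in $\Pi(U)$ of energy at most $a$. The usual deformation of the paths of energy at most $a$ onto $B(U)$ [Mi, §16] replaces arcs by shortest geodesics. So it does not increase $\ell$.

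We claim that the negative gradient flow of the energy on $B(U)$, for the product metric, does not increase $\ell=\sum\rho(x_{i-1},x_i)$ either. At an interior vertex, the field is a positive multiple of
$$\exp_{x_i}^{-1}x_{i-1}+\exp_{x_i}^{-1}x_{i+1}.$$
Each term moves one vertex along the geodesic towards a neighbour. By the triangle inequality, this does not increase $\ell$. By the Lie–Trotter product formula, if the flows of several vector fields do not increase a continuous function, neither does the flow of their sum.

At $x_m$ we must project $\exp_{x_m}^{-1}x_{m-1}$ to the end manifold. Let $\kappa$ be the isometry which is $-1$ on $E'$ and $1$ on $E\oplus U_{\mathbb F}$. The projection is
$$\tfrac12\big(\exp_{x_m}^{-1}x_{m-1}+\exp_{x_m}^{-1}\kappa x_{m-1}\big).$$
By the same argument, its flow does not increase $\rho(x_{m-1},x_m)+\rho(x_m,\kappa x_{m-1})$. On the end manifold this equals $2\rho(x_{m-1},x_m)$. The claim follows.

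Thus $B_d(U)=B(U)\cap\Pi_d(U)$ is open and contains the closure of the forward orbit of each of its points. The standard deformations of Morse–Bott theory therefore restrict to it, and only the $N_\lambda$ with $|\lambda|\le d$ contribute. In particular, once $a$ exceeds their energies, increasing $a$ does not change the homotopy type. So $B_d(U)\to\Pi_d(U)$ is a weak equivalence.

Filter $B_d(U)$ by energy. At a critical value $c$, the exponential map sends small negative disc bundles, relative to the complements of their zero sections, to the pair $(B_d^{\le c},B_d^{<c})$. It induces an equivalence on homotopy cofibers. These maps are natural in $U$. The radius can be chosen independently of $U$, since a vector in $\zeta_\lambda\otimes U$ involves at most $\delta|\lambda|$ dimensions of $U$.

This proves the first statement. The maps for $d-1$ are restrictions of those for $d$, which gives the second. ∎

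### 3.3. The splitting

**Proposition 3.3.** *The map $\Sigma^\infty\Pi_{d-1}(0)_+\to\Sigma^\infty\Pi_d(0)_+$ has a $K$-equivariant retraction. Hence $\Sigma^\infty\Omega Gr_+$ is $K$-equivariantly a wedge of finite spectra.*

*Proof.* Write $F_d(U)=\Sigma^\infty\Pi_d(U)_+$ and $n=\delta(d-1)$. By Lemma 3.2 and Theorem 2.3, both maps
$$F_{d-1}\to T_nF_{d-1}\to T_nF_d$$
are equivalences. So $F_d\to T_nF_d$ provides a retraction, which is equivariant by naturality. Evaluate at $U=0$ and pass to the colimit over $d$. ∎

**Theorem 3.4.** *Let $M$ be a real, oriented real, complex or quaternionic Grassmannian. Then*
$$\Sigma^\infty(\Lambda M)_+\simeq\Sigma^\infty M_+\vee\bigvee_{d\ge1}\Theta_d ,$$
*where $\Theta_d$ is a finite spectrum, filtered by the Thom spectra of the negative bundles over the closed geodesics of total rotation angle $d\pi$.*

*Proof.* For $M=Gr$, use (2.1) and put $\Theta_d=G_+\wedge_K(F_d(0)/F_{d-1}(0))$.

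In the oriented case, $\Omega M$ is an invariant union of components of $\Omega Gr$. Composing with the stable inclusion of and projection to these components, we get retractions for its induced filtration. Then (2.1) applies as before. ∎

## 4. Contractions

From now on spectra are $p$-local. We write $\mathbb S$ for the sphere, $\otimes$ for the smash product, $\mathbb S[X]$ for $\Sigma^\infty X_+$, and $\mathbb S[t]$ for the monoid ring $\mathbb S[\mathbb N]$.

### 4.1. Definition and relation to splittings

Let $C$ be a connected Lie group. Then $R_C=\mathbb S[\Omega C]$ is an augmented $E_2$-ring. Let $I_C$ be its augmentation ideal, and put
$$J_C=I_C\otimes t\,\mathbb S[t],\qquad A_C=\mathbb S\oplus J_C .$$
So $A_C$ is an augmented $E_2$-ring, graded by the powers of $t$. Setting $t=1$ gives a ring map $A_C\to R_C$.

Let $\mathcal M_C=1+\Omega^\infty J_C$ be the fiber of $\Omega^\infty A_C\to\Omega^\infty\mathbb S$ over $1$. It is an $E_2$-monoid under multiplication, so
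$$Y_C=(B\mathcal M_C)_{(p)}$$
is a connected $p$-local loop space. For a torus it is an infinite loop space. The maps of augmented rings $\mathbb S[\mathcal M_C]\to A_C\to R_C$ induce a map of bar constructions
$$\beta_C:\mathbb S[Y_C]\simeq\mathbb S\otimes_{\mathbb S[\mathcal M_C]}\mathbb S\longrightarrow\mathbb S\otimes_{R_C}\mathbb S\simeq\mathbb S[C].$$
It induces a coalgebra map on rational homology. All of this is natural for homomorphisms of groups.

**Definition 4.1.** A *contraction* of $C$ is a pointed $C$-map $s_C:C\to Y_C$ such that $\beta_C\circ\mathbb S[s_C]$ is an equivalence. A contraction of a pair $K\subset G$ consists of contractions $s_K$ and $s_G$, together with a pointed $K$-homotopy between the two resulting maps $K\to Y_G$.

For simply connected $G$, looping $s_G$ gives a ring map $R_G\to R_G[t]$. It is the augmentation at $t=0$ and, as we now show, an equivalence at $t=1$.

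**Theorem 4.2.** *Let $G$ be simply connected and let $K\subset G$ be closed and connected. If the pair has a contraction, then $\Lambda(G/K)$ splits at $p$.*

*Proof.* We use Nakayama's lemma in the following form. If $R$ is a connective augmented ring with $\pi_0R=\mathbb Z_{(p)}$, then $\mathbb S\otimes_R-$ detects equivalences of bounded below modules. Applied twice, it shows that a map of such rings is an equivalence if it induces one on bar constructions.

As a $K$-space, $\Omega(G/K)$ is the homotopy fiber of $K\to G$. So
$$X:=\mathbb S[\Omega(G/K)]\simeq R_G\otimes_{R_K}\mathbb S .$$
Put $\widetilde X=A_G\otimes_{A_K}\mathbb S$. This is a graded module $\bigoplus_{n\ge0}\widetilde X_n$.

The monoid $\mathcal M_G$ is connected and $p$-local, so $Y_G=B\mathcal M_G$. The contraction gives $K$-maps
$$X\to\mathbb S[\operatorname{fib}(Y_K\to Y_G)]\xleftarrow{\ \simeq\ }\mathbb S[\mathcal M_G]\otimes_{\mathbb S[\mathcal M_K]}\mathbb S\to\widetilde X\xrightarrow{t=1}X .$$
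The backward arrow is an equivalence by Nakayama's lemma. These are module maps over the ring maps
$$R_G\to\mathbb S[\mathcal M_G]\to A_G\to R_G .$$
The composite ring map induces $\beta_G\circ\mathbb S[s_G]$ on bar constructions, so it is an equivalence. The composite module map induces $\beta_K\circ\mathbb S[s_K]$ on $\mathbb S\otimes_{R_G}X=\mathbb S[K]$. Hence $X\to\widetilde X\to X$ is an equivalence.

Let $X^{(n)}=I_G\otimes_{R_G}\cdots\otimes_{R_G}I_G\otimes_{R_G}X$, with $n$ factors $I_G$. For any $R_G$-module $N$ there is a cofiber sequence
$$\mathbb S\otimes_{R_G}I_G\otimes_{R_G}N\to\mathbb S\otimes_{R_G}N\to\mathbb S[G]\otimes(\mathbb S\otimes_{R_G}N).$$
By induction, each $X^{(n)}/X^{(n+1)}=\mathbb S\otimes_{R_G}X^{(n)}$ is finite. So $X/X^{(n)}$ is finite.

By naturality, $X^{(n)}\to X\to\widetilde X$ factors through
$$J_G\otimes_{A_G}\cdots\otimes_{A_G}J_G\otimes_{A_G}\widetilde X,$$
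which is concentrated in gradings $\ge n$. Therefore $X\to\bigoplus_{j<n}\widetilde X_j$ factors $K$-equivariantly through $X/X^{(n)}$.

Apply $G_+\wedge_K-$. We obtain a self-equivalence $\phi$ of $\mathbb S[\Lambda(G/K)]$ which factors through $\bigoplus_jG_+\wedge_K\widetilde X_j$. A given mod $p$ homology group is finite, so it maps into the summands with $j<n$ for some $n$. On this group, $\phi$ agrees with a map that factors through the finite spectrum $G_+\wedge_K(X/X^{(n)})$. Compose with $\phi^{-1}$ and use Lemma 2.1. ∎

### 4.2. The maximal torus

Let $G$ be simple and simply connected. Fix a maximal torus $T$ of rank $r$, with normalizer $N$, Weyl group $W$, root system $\Phi$ and Coxeter number $h$. We identify $\Omega T$ with the coroot lattice, and write $e^\lambda\in R_T$ for the element given by $\lambda\in\Omega T$. We have
$$\sum_{\alpha\in\Phi}\alpha(\lambda)\,\alpha^\vee=2h\lambda. \tag{4.1}$$
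Indeed, the left side commutes with $W$, so it is a scalar operator, and its trace is $2|\Phi|=2hr$.

Each root gives a point
$$u_\alpha=1+t(e^{\alpha^\vee}-1)\in\mathcal M_T,$$
and hence a loop $u_\alpha:S^1\to Y_T$. Define
$$s^0:T\xrightarrow{(\alpha)}(S^1)^\Phi\xrightarrow{(u_\alpha)}(Y_T)^\Phi\xrightarrow{\text{product}}Y_T .$$
Since $Y_T$ is an infinite loop space, this is a pointed $W$-map. We also regard it as an $N$-map.

**Lemma 4.3.** *Assume $p\nmid2h$. Let $T\subset C\subset G$, with $C$ connected and $H^*(C;\mathbb Z_{(p)})$ torsion free. Let $s:C\to Y_C$ be a pointed $C$-map. Suppose that $s\circ\lambda\simeq s^0\circ\lambda$ as pointed $T$-maps to $Y_C$, for every homomorphism $\lambda:S^1\to T$. Then $s$ is a contraction.*

*Proof.* Let $w_\lambda:(C/T)_+\wedge S^1\to C$ be the $C$-map extending $\lambda$. The loop $s^0\circ\lambda$ is $\prod u_\alpha^{\alpha(\lambda)}$, which at $t=1$ becomes $e^{2h\lambda}$ by (4.1). So $\beta_C\circ s\circ w_\lambda$ is stably homotopic to $w_{2h\lambda}$.

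Let $\theta$ be the ring endomorphism of $H^*(C;\mathbb Z_{(p)})$ induced by $\beta_C\circ\mathbb S[s]$. In positive degrees we get $w_\lambda^*\theta=2h\,w_\lambda^*$.

The classical description
$$H^*(C;\mathbb Q)=\big(H^*(C/T;\mathbb Q)\otimes H^*(T;\mathbb Q)\big)^{W_C}$$
exhibits the left side as the exterior algebra on the invariants in $H^*(C/T)\otimes H^1(T)$. So the common kernel of the $w_\lambda^*$ consists of the decomposables. Since $H^*(C;\mathbb Z_{(p)})$ is torsion free, it is also an exterior algebra. Thus $\theta$ is multiplication by the unit $2h$ on its indecomposables, and $\theta$ is an isomorphism. ∎

## 5. Existence of contractions

In this section we assume that either $p\nmid|W|$, or $G$ is exceptional and $p$ is good. Then $p\nmid 2h$. By Borel [Bo], no connected subgroup $C\supset T$ has $p$-torsion in its cohomology. For such $C$ we write $N_C=N\cap C$ and $W_C=N_C/T$.

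Under this assumption, $p$ divides $|W|$ only in the four cases
$$(G,p)=(E_6,5),\ (E_7,5),\ (E_7,7),\ (E_8,7), \tag{5.1}$$
and then it divides $|W|$ exactly once. Most of the section concerns these cases.

### 5.1. A model for the conjugation action

In the cases (5.1), choose a Levi subgroup $L\supset T$ of type $A_{p-1}$, with centre $Z$. A $p$-cycle in $W_L=\Sigma_p$ generates a Sylow subgroup $P$ of $W$. Let $W'\subset W$ be the stabilizer of $Z$, and let $N'=N\cap N_G(L)$ be its preimage in $N$. The group
$$\Gamma=W'/W_L=N'/N_L=N_G(L)/L$$
has order prime to $p$.

**Lemma 5.1.**

1. *$T^P=Z$, and this is a torus of dimension $r-p+1\in\{1,2,3\}$.*
2. *If $w\notin W'$, then $W'\cap wW'w^{-1}$ has order prime to $p$.*
3. *If $C\supset T$ is connected and $P\subset W_C$, then $L\subset C$.*

*Proof.* By (4.1), $\Omega T\otimes\mathbb Z_{(p)}$ is a summand of the permutation module $\mathbb Z_{(p)}[\Phi]$. So $\pi_0(T^P)=H^1(P;\Omega T)=0$. The group $T^P$ contains $Z$ and has the same Lie algebra, which proves 1.

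Every subgroup of order $p$ in $W'$ is conjugate to $P$ in $W_L$, and so has fixed set $Z$. If it also lies in $wW'w^{-1}$, then $Z=wZ$. This proves 2.

The pointwise stabilizer in $W_C$ of the Lie algebra of $Z$ is generated by reflections. It is a subgroup of $\Sigma_p$ containing a $p$-cycle, so it is all of $\Sigma_p$. Hence the roots of $L$ are roots of $C$. ∎

Let $C\supset T$ be connected. If $p\nmid|W_C|$, put $C'=C_+\wedge_{N_C}T$. If $L\subset C$, let $C'$ be the pointed homotopy pushout of
$$C_+\wedge_{N_C}T\longleftarrow C_+\wedge_{N'\cap C}Z\longrightarrow C_+\wedge_{N_C(L)}Z .$$
In both cases, conjugation defines a pointed $C$-map $C'\to C$.

**Lemma 5.2.** *The map $C'\to C$ is an isomorphism on homology with coefficients in $\mathbb Z_{(p)}$.*

*Proof.* Consider the corresponding unpointed construction, with the pushout taken as a double mapping cylinder. We show that its fibers over $C$ are acyclic. The Vietoris–Begle theorem then applies, and $C'$ is obtained by collapsing the acyclic fiber over $1$.

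Let $D$ be the identity component of the centralizer of $g\in C$. After conjugation we have $T\subset D$. The maximal tori containing $g$ are those of $D$, and the conjugates of $L$ with $g$ in their centre are those contained in $D$. Put $H=H^*(D/T;\mathbb Z_{(p)})$, so that $H^{W_D}=\mathbb Z_{(p)}$.

If $p\nmid|W_D|$, the fiber is $D/N_D$, whose cohomology is $H^{W_D}$.

Otherwise, by Lemma 5.1 and Sylow's theorem, we may assume $L\subset D$, and all conjugates of $L$ in $D$ are conjugate under $D$. The fiber is the double mapping cylinder of
$$D/N_D\longleftarrow D/(N'\cap D)\longrightarrow D/N_D(L).$$
Put $W_D'=W'\cap W_D$ and write $\mathbb Z_{(p)}[W_D/W'_D]=\mathbb Z_{(p)}\oplus St$. By Lemma 5.1.2, the module $St$ is free over $P$, hence projective over $W_D$. Therefore
$$H^*(D/(N'\cap D))=H^*(D/N_D)\oplus\operatorname{Hom}_{W_D}(St,H),$$
where the projection to the second summand is given by pulling back to $D/T$.

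The Schubert cell decomposition gives $H^*(D/L)=H^{W_L}$. Consequently
$$H^*(D/N_D(L))=H^{W_D'}=\mathbb Z_{(p)}\oplus\operatorname{Hom}_{W_D}(St,H).$$
The Mayer–Vietoris sequence now shows that the fiber is acyclic. ∎

The case $p\nmid|W_C|$ is classical. The other case is in the spirit of the amalgams used by Aguadé [Ag].

### 5.2. A correction term

We stay in the cases (5.1). To extend $s^0$ over $G'$, we would need $s^0|Z$ to be equivariant for $N_G(L)$. We arrange this after a correction.

Let $V$ be the $W'$-representation $\mathfrak t/\mathfrak z$, of dimension $p-1$. Let $e:S^0\to S^V$ be the inclusion, and put $\iota=1\wedge e:Z\to Z\wedge S^V$. A map to $J_L$ or $Y_L$ is called *admissible* if, as a $T$-map, it lifts up to homotopy to $J_T$ or $Y_T$.

Let $O\subset\Phi$ be an orbit of $W_L$. The roots in $O$ have a common restriction $\alpha_O:Z\to S^1$. The product of the $u_\alpha$ for $\alpha\in O$ defines a class $x_O\in\pi_0\mathcal M_T^{hW_L}$. As $W_L$-maps,
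$$s^0|Z\simeq\prod_Ox_O\circ\alpha_O. \tag{5.2}$$

**Lemma 5.3.** *There are a class $x'_O\in\pi_0\mathcal M_L^{hL}$ and an admissible stable $N_L$-map $a_O:S^V\to J_L$ such that*
$$x_O'=x_O+a_O\circ e\quad\text{in }\ \pi_0\mathcal M_L^{hN_L}=1+\pi_0J_L^{hN_L}.$$

*Proof.* Put $\omega=\operatorname{tr}_P^{W_L}(1)\in\pi_0\mathbb S^{hW_L}$. It is a unit, because its underlying degree is $(p-1)!$.

We first show that
$$x_O=z+\operatorname{tr}_1^{W_L}(y)\quad\text{for some }z\in\pi_0\mathcal M_Z,\ y\in\pi_0J_T. \tag{5.3}$$
Restricted to $P$, the class $x_O$ is a product over the $P$-orbits in $O$. A fixed root contributes $u_\alpha$, which comes from $\mathcal M_Z$. A free orbit contributes the multiplicative norm of $u_\alpha$.

In the $E_\infty$-ring $R_T[t]=\mathbb S[\Omega T\times\mathbb N]$, the norm for the group $P$ is additive modulo the ideal of transfers. Modulo this ideal, the norm of $1-t+te^{\alpha^\vee}$ is therefore
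$$1-t^p+t^pe^\mu,\qquad \mu=\sum_{g\in P}g\alpha^\vee\in\Omega Z .$$
This also comes from $\mathcal M_Z$. Since $J_T$ is an equivariant retract of $R_T[t]$, we find $z$ such that $x_O-z$ restricts to $\operatorname{tr}_1^P(y')$ with $y'\in\pi_0J_T$. Applying $\operatorname{tr}_P^{W_L}$ gives $\omega(x_O-z)=\operatorname{tr}_1^{W_L}(y')$. So (5.3) holds with $y=y'/(p-1)!$.

The group $L$ acts trivially on $Z$, so $z$ gives a class in $\pi_0\mathcal M_L^{hL}$. Regard $y$ as a class in $\pi_0J_L^{hT}$, or equivalently as an $L$-map $\bar y:\mathbb S[L/T]\to J_L$. Define
$$x_O'=z+\operatorname{tr}_T^L(y).$$
As $N_L$-maps, we then have $x_O'-x_O=\bar y\circ(\tau_{L/T}-\tau_{N_L/T})$.

Restrict to the preimage $Q\subset N_L$ of $P$, and decompose $L/T$ into $Q$-cells. The $T$-fixed set is $N_L/T$. So the difference of the two transfers is a signed sum of terms $\tau_{Q/H}$ with $H\not\supset T$.

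If $H\subsetneq T$, then $Q/H$ has an invariant nowhere zero vector field, and the term vanishes.

Otherwise $H$ maps onto $P$. It lies in a conjugate of $T$, so it is abelian, and it contains the centre $Z$. Hence $H\cap T=T^P=Z$. It follows that $Q/H$ is $T/Z$ as a $T$-space, and that its tangent bundle is $Q/H\times V$ as a $Q$-bundle. So $\tau_{Q/H}$ factors as
$$S^0\xrightarrow{e}S^V\to\mathbb S[Q/H].$$
Moreover, $Z$ acts trivially on the connected space $L/T$. Thus the orbit map $T/Z\to L/T$ is $T$-homotopic to the constant map at the identity coset, where $\bar y$ lifts to $J_T$.

We conclude that, as $Q$-maps, $x_O'-x_O=a'\circ e$ with $a'$ admissible. Put $a_O=\omega^{-1}\operatorname{tr}_Q^{N_L}(a')$. Then $a_O\circ e=x'_O-x_O$. As a $T$-map, $a_O$ is a $\mathbb Z_{(p)}$-linear combination of conjugates of $a'$, so it is admissible. ∎

**Lemma 5.4.** *There are an admissible pointed $N'$-map $c:Z\wedge S^V\to Y_L$, a pointed $N_G(L)$-map $f:Z\to Y_L$, and a pointed $N'$-homotopy*
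$$(s^0|Z)\cdot(c\circ\iota)\simeq f .$$

*Proof.* We first find such data for the subgroups $N_L$ and $L$. Use the natural map $\mathcal M_L\to\Omega Y_L$ to form
$$x_O^{-1}(x_O+a_O):S^V\to\Omega Y_L .$$
This is a pointed $N_L$-map. Its adjoint, composed with $\alpha_O\wedge1$, is an admissible map $c_O:Z\wedge S^V\to Y_L$. By Lemma 5.3,
$$(x_O\circ\alpha_O)\cdot(c_O\circ\iota)\simeq x'_O\circ\alpha_O .$$

Multiply these relations in some order, and move the factors $x_O\circ\alpha_O$ to the left. This conjugates each $c_O$ by a map $Z\to Y_L$ which comes from $Y_T$, so it preserves admissibility. By (5.2), we obtain the data, with $f=\prod x'_O\circ\alpha_O$.

The space $\mathcal T$ of such data for $N_L$ and $L$ is thus nonempty. The group $\Gamma$ acts on it, since $s^0$ is $N'$-equivariant. It is a torsor under the admissible part $\mathcal G$ of the loop space
$$\operatorname{Map}_*\Big(Z,\ \operatorname{Map}_*(S^V,Y_L)^{hN_L}\times_{Y_L^{hN_L}}Y_L^{hL}\Big).$$
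This loop space is divisible and has nilpotent $\pi_0$. Admissibility asks that a class lie in the image of a homomorphism between groups with unique $k$-th roots, for $k$ prime to $p$. It is therefore preserved by taking such roots, and $\mathcal G$ is divisible too.

Lemma 2.2 gives a point of $\mathcal T^{h\Gamma}$, which is the assertion. ∎

Next we spread the correction over $T$. Put
$$B=\big(W_+\wedge_{W'}(Z\wedge S^V)\big)_{(p)}.$$
This is a wedge of copies of $(Z\wedge S^V)_{(p)}$ indexed by $W/W'$. We regard $\iota$ as a map into the first summand.

**Lemma 5.5.** *There are a pointed $W$-map $q:T\to B$ and a pointed $W'$-homotopy $q|Z\simeq\iota$.*

*Proof.* Collapsing the complement of a tubular neighbourhood of $Z$ gives a $W'$-map
$$T\to Z_+\wedge S^V\to Z\wedge S^V$$
which extends $\iota$. Its translates form a $W$-map $T\to B'$, where $B'$ is the product of the summands of $B$.

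The space $Z\wedge S^V$ is $(p-1)$-connected and $\dim Z\le p-2$. So $\operatorname{Map}_*(Z,(Z\wedge S^V)_{(p)})$ is simply connected and $p$-local. Its homotopy fixed points under a group of order prime to $p$ are thus connected. By Lemma 5.1.2, the components of $Z\to B'$ other than the first are $W'$-equivariantly null. We obtain a square of pointed $W$-maps
$$\begin{array}{ccc}W_+\wedge_{W'}Z&\xrightarrow{\ \iota\ }&B\\ \downarrow&&\downarrow\\ T&\longrightarrow&B'.\end{array}$$

The right hand map is $(2p-1)$-connected. The obstructions to a diagonal therefore lie in the relative Borel cohomology of the left hand map, in degrees $\ge2p$, with coefficients in $\mathbb Z_{(p)}[W]$-modules. These groups inject into the corresponding groups for $P$.

By Lemma 5.1, the left hand map is a homeomorphism on $P$-fixed points. Up to $P$-homotopy equivalence, it attaches free $P$-cells of dimension at most $r$. Since $r<2p$, the obstructions vanish. ∎

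### 5.3. Application to homogeneous spaces

**Theorem 5.6.** *Let $G$ be simple and simply connected. Assume that $p\nmid|W|$, or that $G$ is exceptional and $p$ is good. Let $K$ be the trivial subgroup or a closed connected subgroup of maximal rank. Then $\Lambda(G/K)$ splits at $p$.*

*Proof.* We construct a contraction of the pair and apply Theorem 4.2. It suffices to treat $K\supset T$, since the trivial subgroup requires only $s_G$. By Lemma 5.2, and since $Y_K$ and $Y_G$ are $p$-local, it is enough to give compatible maps $C'\to Y_C$ for $C=K,G$.

If $p\nmid|W|$, we use the maps induced by $s^0$, and Lemma 4.3 applies.

Now consider the cases (5.1). If $p$ divides $|W_K|$, choose $L$ so that $P\subset W_K$. Then $L\subset K$.

The map $c$ of Lemma 5.4 induces an $N$-map $c_G:B\to Y_G$. We lift it to an $N_K$-map $c_K:B\to Y_K$, treating one $W_K$-orbit of wedge summands at a time. If $L\subset K$, we use $c$ and the map $Y_L\to Y_K$ on the orbit of the first summand.

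Every remaining summand has a stabilizer in $W_K$ of order prime to $p$, by Sylow's theorem and Lemma 5.1.2. On such a summand there is a $T$-equivariant lift, because $c$ is admissible. The $T$-equivariant lifts form a torsor under the divisible loop space
$$\operatorname{Map}_*\big(Z\wedge S^V,\operatorname{fib}(Y_K\to Y_G)\big)^{hT}.$$
Lemma 2.2 gives a lift which is equivariant for the whole stabilizer. This defines $c_K$.

For $C=K,G$, define $C'\to Y_C$ on $C_+\wedge_{N_C}T$ by the $N_C$-map
$$s^0\cdot(c_C\circ q):T\to Y_C .$$
If $L\subset C$, use $f$ on $C_+\wedge_{N_C(L)}Z$. On the cylinder joining the two pieces, use the homotopies
$$(s^0|Z)\cdot(c_C\circ q|Z)\simeq(s^0|Z)\cdot(c\circ\iota)\simeq f$$
of Lemmas 5.5 and 5.4. The loop map $Y_K\to Y_G$ carries the data for $K$ to the restriction of the data for $G$. So the two maps are compatible.

Finally, $B$ is simply connected, and $T$ acts trivially on the source and target of $q$. So $q\circ\lambda$ is null as a $T$-map for every $\lambda:S^1\to T$. By Lemma 4.3, both maps are contractions. ∎

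## 6. Symmetric spaces of arbitrary rank

In Sections 6.1–6.3, the prime $p$ is odd and good for the group in question. If $\Lambda M$ splits at $p$, then by Lemma 2.1 so does the free loop space of every $p$-local retract of $M$. A product of two spaces which split also splits.

### 6.1. Groups and their retracts

**Proposition 6.1.** *If $M$ is a simple, simply connected group, or one of the spaces $G/K_0$ of Theorem 2.4, then $\Lambda M$ splits at $p$.*

*Proof.* For $SU(n)$ this follows from the Mitchell–Richter splitting [CM]. Theorem 5.6 covers the exceptional groups, and Theorem 3.4 covers the spheres. By Theorem 2.4, all the other spaces are $p$-local retracts of products of these. ∎

### 6.2. The two remaining Hermitian families

**Proposition 6.2.** *If $M$ is $Sp(n)/U(n)$ or $SO(2n+1)/U(n)$, then $\Lambda M$ splits at $p$.*

*Proof.* Let $Gr=U(2n)/(U(n)\times U(n))$. Give $\mathbb C^{2n}$ a quaternionic structure in the first case and a real structure in the second, exchanging the two copies of $\mathbb C^n$. This defines an involution $\sigma$ of $U(2n)$ and of $Gr$. Its fixed group in $U(n)\times U(n)$ is $K=U(n)$.

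We localize all spaces at $p$. Since $p$ is odd, passing to homotopy fixed points of $\sigma$ takes invariants on homotopy groups. We claim that $M\simeq Gr^{h\sigma}$ as pointed $K$-spaces.

In the first case, the inclusion $M\to Gr^{h\sigma}$ is an equivalence by Theorem 2.4 and the five lemma.

In the second case, the same argument gives $M\simeq(Gr')^{h\sigma}$, where $Gr'=U(2n+1)/(U(n)\times U(n))$. There is a fibration $Gr\to Gr'\to S^{4n+1}$. The involution has degree $-1$ on the odd sphere, so it acts by $-1$ on its $p$-local homotopy groups. Hence $Gr^{h\sigma}\simeq(Gr')^{h\sigma}$, which proves the claim.

The self-map $\gamma\mapsto\gamma\cdot\sigma\gamma$ of $\Omega Gr$ is $K$-equivariant and induces $1+\sigma$ on homotopy groups. So the composite of $\Omega M\to\Omega Gr$ with the map to its telescope is an equivalence. Thus $\Omega M$ is a $K$-equivariant retract of $\Omega Gr$.

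Write $M=G/K$. By (2.1), $\mathbb S[\Lambda M]$ is a retract of $G_+\wedge_K\mathbb S[\Omega Gr]$. This is a wedge of finite spectra by Proposition 3.3, and Lemma 2.1 applies. ∎

### 6.3. The spaces $SU(2m)/SO(2m)$ and $E_6/PSp(4)$

**Proposition 6.3.** *If $M$ is $SU(2m)/SO(2m)$ with $m\geq2$, or $E_6/PSp(4)$, then $\Lambda M$ splits at $p$.*

*Proof.* Write $M=G/K$, with involution $\sigma$, and let $K_0$ be $Sp(m)$ or $F_4$ respectively. We may assume that $\sigma$ differs from $\sigma_0$ by conjugation with an element of a common maximal torus $T_0$ of $K$ and $K_0$. Localize at $p$, and consider
$$BK\to(BG)^{h\sigma}\to BG .$$
Let $M'$ and $M''$ be the homotopy fibers of these two maps.

On homotopy groups, the connecting map $G\to M''$ is the projection to the $-1$ eigenspace of $\sigma$, which is also that of $\sigma_0$. By Theorem 2.4, the composite $G/K_0\to G\to M''$ is an equivalence. Hence $M''\to(BG)^{h\sigma}$ is null. Since $M$ is the pullback of $BK$ along this map,
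$$M\simeq G/K_0\times M' .$$

We identify $M'$ using mod $p$ cohomology. By Theorem 2.4, the map $H^*BG\to H^*BK_0$ is a surjection of polynomial algebras. Inside $H^*BT_0$ we have $H^*BK_0\subset H^*BK$, and the larger ring is free over the smaller. Put
$$A=H^*BK\otimes_{H^*BK_0}\mathbb F_p .$$
The Eilenberg–Moore spectral sequence of $M\to BK\to BG$ has $E_2=A\otimes H^*(G/K_0)$. It collapses, since it is generated in columns $0$ and $-1$. So $A\subset H^*M$, and $H^*M'$ has the same Poincaré series as $A$.

In the first case, $A$ has basis $1$ and the Euler class. Hence $M'\simeq S^{2m}$.

In the second case, the exchange of long and short roots of $F_4$ is an automorphism of the lattice over $\mathbb Z[\frac12]$. It normalizes $W(F_4)$ and carries $W(C_4)$ to $W(B_4)$. Hence $A\cong H^*(\mathbb O\mathrm P^2)$ as an algebra with Steenrod operations. Since $H^*(E_6/F_4)$ lies in degrees $0,9,17,26$, we have $A=H^*M'$ inside $H^*M$.

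Thus $M'=S^8\cup e^{16}$. The $p$-local group $\pi_{15}(S^8)$ is generated by the Whitehead square, together with $\alpha_1$ if $p=5$. The cup square shows that the coefficient of the Whitehead square in the attaching map is a unit. For $p=5$, the operation $P^1$ decides whether the coefficient of $\alpha_1$ vanishes. Rescaling the two cells by units multiplies these coefficients by $vu^2$ and $vu$, for arbitrary units $u,v$. So this information determines the homotopy type, and $M'\simeq\mathbb O\mathrm P^2$.

In both cases $\Lambda M'$ splits, by Theorem 3.4 or Theorem 5.6. The other factor is covered by Proposition 6.1. ∎

### 6.4. The bad primes

The failure of an integral splitting for the exceptional groups is due to Hubbuck [Hu] and Iriye [I1]. We need it at each bad prime separately, and give a proof. The homotopy groups used can be found in [MT] and [T].

**Proposition 6.4.** *Let $G$ be a simply connected exceptional group, and let $p$ be bad for $G$, possibly $p=2$. Then $\Omega G$ and $\Lambda G$ do not split at $p$.*

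*Proof.* It suffices to treat the retract $\Omega G$, which has only even cells. We use its $p$-local $K$-homology ring $K_0(\Omega G)$. Let $x$ be the reduced class of the bottom cell $S^2$. It is nonzero mod $p$, and the Chern character of $x^n$ is homogeneous of degree $2n$.

Suppose that $\Omega G$ splits. Let $\epsilon$ be the projection to a finite summand whose complement is $2$-connected. The Chern character is injective, so
$$\epsilon(x)=x,\qquad\epsilon(x^n)=0\ \text{ for large }n. \tag{6.1}$$

Assume first that $(G,p)\ne(G_2,3)$. Then $\pi_i(G)=0$ for $4\le i\le2p+1$. So $\mathbb C\mathrm P^p$ lifts along the loop map $\Omega G\to\mathbb C\mathrm P^\infty$, and the product map $(S^2)^p\to\Omega G$ factors through this lift.

The ring $K_0(\mathbb C\mathrm P^\infty)$ consists of the integer valued polynomials in $x$, and $K_0(\mathbb C\mathrm P^p)$ consists of those of degree at most $p$. One of these is $(x^p-x)/p$. Hence $x^p\equiv x\pmod p$ in $K_0(\Omega G)$. Iterating this congruence contradicts (6.1).

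Now let $(G,p)=(G_2,3)$. Here $H_*(\Omega G;\mathbb Z_{(3)})$ is polynomial on generators of degrees $2$ and $10$. Since $\pi_{10}(G_2)_{(3)}=0$, the second generator is attached to $\Omega S^3$ by the adjoint of a generator $\alpha_2$ of $\pi_{10}(S^3)_{(3)}$. Its third James–Hopf invariant is $\pm\alpha_1$. Indeed, the $3$-local fiber of $\Omega S^3\to\Omega S^7$ is $\mathbb C\mathrm P^2$, and $\pi_9(\mathbb C\mathrm P^2)_{(3)}=0$.

Stably, the cell is therefore attached by $\alpha_2$ to $S^2$ and by $\pm\alpha_1$ to $S^6$. Both elements have $e$-invariant of order $3$. So $K_0(\Omega G)=\mathbb Z_{(3)}[x,y]$, where $y-(ax+bx^3)/3$ has Chern character homogeneous of degree $10$, for some units $a,b$.

Let $\psi$ be the stable Adams operation which multiplies $H_{2j}$ by $4^j$. The numbers $4-4^5$ and $4^3-4^5$ are divisible by $3$ exactly once. Hence
$$\psi x\equiv x,\qquad\psi y\equiv y+a'x+b'x^3\pmod 3$$
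with units $a',b'$.

Choose a ring map $\varphi:K_0(\Omega G)\to\overline{\mathbb F}_3$ sending $x$ to a nonzero root of $a'x+b'x^3$. Then $\varphi\psi=\varphi$. Since $\epsilon$ commutes with $\psi$, the map $\varphi\epsilon$ kills
$$\psi(x^ky)-x^ky\equiv a'x^{k+1}+b'x^{k+3}$$
for all $k$. As $\varphi\epsilon(x)\ne0$, we get $\varphi\epsilon(x^{2j+1})\ne0$ for all $j$. This contradicts (6.1). ∎

**Theorem 6.5.** *Let $M$ be a compact, simply connected symmetric space, and let $p$ be an odd prime which is good for every simple factor of its isometry group. Then $\Lambda M$ splits at $p$. If an odd prime $p$ is bad for a simple, simply connected compact group $G$, then $\Lambda G$ does not split at $p$. The free loop spaces of all compact, simply connected symmetric spaces split at $p$ if and only if $p\ge7$.*

*Proof.* For the first statement we may assume that $M$ is irreducible. Theorem 3.4 covers the Grassmannians. Theorem 5.6 covers the quotients of exceptional groups by subgroups of maximal rank. Propositions 6.1–6.3 cover the rest of the list in Section 2.4.

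The second statement is contained in Proposition 6.4. For the last one, every prime $p\ge7$ is good, while $\Lambda E_8$ does not split at $2$, $3$ or $5$. ∎

## 7. Comparison with earlier results

For $k=1$, the spectrum $\Theta_d$ of Theorem 3.4 is a single Thom spectrum. So we recover stable splittings of the kind found in [BO] and [BCS] for the real, complex and quaternionic projective spaces. The results of [BO] are finer in two respects: one suspension suffices for $\mathbb C\mathrm P^n$, and the Cayley plane is treated at all primes.

**Remark 7.1.** In higher rank, the individual Thom spaces need not split off, even rationally. Take $M=SU(3)/SO(3)$ and the closed geodesics generated by $i\pi\operatorname{diag}(a_1,a_2,a_3)$, where $a_1>a_2>a_3$ are even integers with sum zero.

The critical manifold is $SU(3)/(\mathbb Z/2)^2$. By [BO, §4], the negative bundle is induced from the three nontrivial characters of $(\mathbb Z/2)^2$, with the odd multiplicities $a_i-a_j-1$. It is therefore orientable, of rank $2(a_1-a_3)-3$. The number of these bundles of a given rank is unbounded. But $M$ is rationally $S^5$, so $\Lambda M$ has bounded rational Betti numbers.

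**Remark 7.2.** Hahn and Yuan [HY] showed that the Mitchell–Richter splitting makes $\Sigma^\infty\Omega SU(n)_+$ a graded associative ring. Multiplying the $n$-th summand by $t^n$ gives a ring map $R\to R[t]$ as in Section 4. A contraction keeps only this consequence of a grading. Its advantage is that the candidates form a loop space, so they can be multiplied and averaged.

**Remark 7.3.** Kaji, Ohsita and Theriault [KOT] decompose the based loop space of a symmetric space $G/K$ as a product when $p\ge5$ and $G$ is quasi-$p$-regular. To pass to free loops by (2.1), one needs control of the action of $K$, which those decompositions do not provide. Theorem 6.5 also includes groups that are not quasi-regular, such as $E_7$ at $5$ and $7$, $E_8$ at $7$, and the classical groups of large rank.

**Remark 7.4.** The alternative raised in [BO] was that $\Lambda M$ might split only in some homology theories. At the good odd primes, Theorem 6.5 gives a splitting in every $p$-local homology and cohomology theory, compatible with all stable operations. In particular, every phantom map from $\Sigma^\infty\Lambda M_+$ to a $p$-local spectrum is null.
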